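# Probabilistic Analysis of Binary Sessions without Termination Assumptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Inverso, Melgratti, Padovani, Trubiani and Tuosto identify the success probability of an almost surely terminating, well-typed process with the probability $p$ computed from its session type. We show that every well-typed process, whatever its termination probability $\tau$, succeeds with a probability between $p+\tau-1$ and $p$, and that these bounds are optimal. The result holds for a larger type system, which combines deep choices and is complete for processes that do not delegate sessions. We also determine when the termination hypothesis can be checked. A process performs finite expected work if and only if a matrix read off its typing has spectral radius below 1, which is decidable in polynomial time. At radius exactly 1, already in the original type system, agreement between a process and its type is $\Pi^0_2$-complete.

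## 1 Introduction

A session type [8] prescribes the messages that may travel through one endpoint of a private channel. In the probabilistic session types of Inverso et al. [9], every choice also carries a probability, and a protocol ends either successfully ($\bullet$) or not ($\circ$). Consider a sensor that secretly picks one of two coins, with biases $3/4$ and $1/4$, and reports two tosses of it. If success means two "left" reports, its protocol is

$$(\bullet\oplus_{5/8}\circ)\oplus_{1/2}(\circ\oplus_{3/8}\circ).\tag{1.1}$$

Read as a Markov chain, (1.1) reaches $\bullet$ with probability $5/16$. The purpose of the type system is to transfer such numbers from protocols to networks in which processes are spawned and sessions are interleaved and delegated.

Let $p$ be the probability given by the type of a session, $\sigma$ the probability that the process completes that session successfully, and $\tau$ the probability that the process terminates. The main result of [9] (Theorem 4.8 and Corollary 4.9) covers two situations: $\sigma=p$ if $\tau=1$, and $\sigma\ge\tau$ if $p=1$. Three questions remain. What holds for other values of $p$ and $\tau$? Can the hypothesis $\tau=1$ be established from the typing? And can the result be extended to processes like the sensor, which is ill typed in [9] because its first coin affects a choice deep inside the protocol? Termination analysis and deep choices are both listed as future work in [9].

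**Contributions and structure of the paper.** We recall the calculus (Section 2) and define a combination of types that applies to deep choices (Section 3). The resulting type system (Section 4) contains that of [9] and drops its regularity, reachability and safety conditions. We prove the following.

- Every well-typed process satisfies $\max(0,p+\tau-1)\le\sigma\le p$, and every triple allowed by these inequalities occurs (Theorem 4.3).
- Every delegation-free process that is typable without probabilities is typable with them (Theorem 4.4).
- Finite expected work, which implies $\sigma=p$, is equivalent to a spectral condition that is decidable in polynomial time (Theorem 4.5).
- On the boundary of that condition, $\sigma=p$ is $\Pi^0_2$-complete and $\sigma$ cannot be approximated (Theorem 4.6).

The argument in [9] goes through a subject reduction theorem that fails as stated (Example 4.7). Our proofs use no result of [9], so they also close this gap. Sections 5 and 6 discuss related work and open questions. The proofs of the theorems are in the appendices.

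## 2 A Probabilistic Session Calculus

We use the processes of [9], writing ∥ for parallel composition.

```
P, Q ::= idle | done x                        inaction, success
       | x?(y).P | x!y.P                      input, output
       | case x [P,Q] | inl x.P | inr x.P     branch, selections
       | P ∥ Q | (x)P                         composition, restriction
       | P ⊞_p Q | A⟨x1,…,xn⟩                 choice, invocation
```

Each process variable has a defining equation $A(x_1,\dots,x_n):=P$. Inputs, outputs, branches and selections on $x$ are *prefixed on* $x$. We omit trailing occurrences of idle.

Unfolding all invocations turns a process $P$ into a possibly infinite syntax tree, in which the child of an invocation is the corresponding body. A *thread* is a node of this tree with its names instantiated, and a *configuration* is a finite set of threads. We toss in advance an independent coin of bias $p$ for every node $\boxplus_p$. A *step* rewrites one or two threads as follows.

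```
A⟨y1,…,yn⟩                →  the instantiated body of A
(y)Q                      →  Q, with a fresh y determined by the node
Q ∥ R                     →  Q, R
Q ⊞_p R                   →  Q or R, according to the coin
y!z.Q,    y?(w).R         →  Q, R{z/w}
inl y.Q,  case y [R1,R2]  →  Q, R1      (symmetrically for inr)
```

An *execution* is a finite sequence of steps from $\{P\}$.

**Definition 2.1 (success, termination and work).** Fix a name $x$. For given coins, $P$ *succeeds* if some execution reaches a thread $\mathsf{done}\,x$. It *terminates* if some execution reaches a configuration made of idle and done threads only. The probabilities of these events are $\sigma(P)$ and $\tau(P)$. We write $V$ for the random set of nodes visited by some execution, and call $|V|$ the *work* of $P$.

The reduction relation of [9] keeps both outcomes of a choice inside the term. Proposition A.3 shows that it yields the same success probability, and that its termination hypothesis implies ours.

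## 3 Probabilistic Session Types

**Session types.** Session types $T,S$ and types $t$ are the possibly infinite trees generated by

$$T,S::=\circ\mid\bullet\mid{?t}.T\mid{!t}.T\mid T\mathbin{\&_p}S\mid T\oplus_pS\qquad\qquad t::=T\mid\langle p\rangle .$$

An endpoint of type $T\oplus_pS$ sends "left" with probability $p$, and one of type $T\mathbin{\&_p}S$ receives "left" with probability $p$. The type $\langle p\rangle$ describes a whole session. The dual $\overline T$ exchanges $?$ with $!$ and $\&_p$ with $\oplus_p$, leaving message types unchanged.

We call $\circ$ and $\bullet$ *inert*, and all other session types *live*. A *delegation* is an output $!t$ where $t$ is not inert. We abbreviate $\circ\oplus_q\circ$ as $O_q$.

**Success probability.** A *position* of $T$ is a finite path from its root that does not enter message types. At a node annotated with $p$, going left contributes the factor $p$ and going right contributes $1-p$. Let $\mathrm{in}_T(h)$ be the product of the factors at the $\&$ nodes along $h$, and let $\mathrm{out}_T(h)$ be the product at the $\oplus$ nodes. Duality exchanges these two functions.

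**Definition 3.1 (success probability).** $⟦T⟧=\sum_h\mathrm{in}_T(h)\,\mathrm{out}_T(h)$, where $h$ ranges over the positions of $\bullet$ in $T$.

This is the probability that the Markov chain of $T$ reaches $\bullet$, as in [9]. It is unchanged by duality and by input and output prefixes, and $⟦T\oplus_pS⟧=p⟦T⟧+(1-p)⟦S⟧$.

**Combination.** A process may use an endpoint differently on the two sides of a choice. We reconcile the two uses by averaging the functions $\mathrm{out}$. This is the sequence form of a mixed strategy in game theory [12, 14].

**Definition 3.2 (deep combination).** Two session types are *similar*, written $T\sim S$, if they differ only in the annotations of $\oplus$ nodes at positions that are not below a delegation. We write $R\in T\boxplus_pS$ if

$$R\sim T\sim S\qquad\text{and}\qquad\mathrm{out}_R=p\,\mathrm{out}_T+(1-p)\,\mathrm{out}_S .$$

We also let $\langle q\rangle\boxplus_p\langle r\rangle=\{\langle pq+(1-p)r\rangle\}$.

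Similarity is an equivalence, and similar types have the same function $\mathrm{in}$. A type that begins with a delegation is similar only to itself. The combination of [9] is the special case in which the two types differ at most in their topmost annotation.

**Proposition 3.3.** If $T\sim S$, then $T\boxplus_pS$ is nonempty.

*Proof.* Let $f=p\,\mathrm{out}_T+(1-p)\,\mathrm{out}_S$. Consider a $\oplus$ node at a position $h$ that is not below a delegation, with children $h1$ and $h2$. We have $f(h1)+f(h2)=f(h)$. Annotate the node with $f(h1)/f(h)$, or with $0$ if $f(h)=0$, and copy all other annotations from $T$. Induction on positions shows that the resulting type has $\mathrm{out}=f$. ∎

**Example 3.4.** Reporting two tosses of a coin of bias $q$ has type $T_q=(\bullet\oplus_q\circ)\oplus_q(\circ\oplus_q\circ)$. The only element of $T_{3/4}\boxplus_{1/2}T_{1/4}$ is (1.1). Its inner annotations are conditional probabilities given the first report.

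## 4 Typing Rules

Contexts are finite maps from names to types. A comma denotes disjoint union, and combination is extended pointwise to contexts with the same domain. We write $\mathsf{un}(\Gamma)$ if all types in $\Gamma$ are $\circ$. The rules are:

| Rule | Premises | Conclusion |
|---|---|---|
| idle | $\mathsf{un}(\Gamma)$ | $\Gamma\vdash\mathsf{idle}$ |
| done | $\mathsf{un}(\Gamma)$ | $\Gamma,x:\bullet\vdash\mathsf{done}\,x$ |
| var | $\mathsf{un}(\Gamma)$; $A(\vec x):=P$; $\vec x:\vec t\vdash P$ | $\Gamma,\vec x:\vec t\vdash A\langle\vec x\rangle$ |
| in | $\Gamma,x:T,y:t\vdash P$ | $\Gamma,x:{?t}.T\vdash x?(y).P$ |
| out | $\Gamma,x:T\vdash P$ | $\Gamma,x:{!t}.T,y:t\vdash x!y.P$ |
| left | $\Gamma,x:T\vdash P$ | $\Gamma,x:T\oplus_1S\vdash\mathsf{inl}\,x.P$ |
| right | $\Gamma,x:S\vdash P$ | $\Gamma,x:T\oplus_0S\vdash\mathsf{inr}\,x.P$ |
| branch | $\Gamma_1,x:T\vdash P$; $\Gamma_2,x:S\vdash Q$; $\Gamma\in\Gamma_1\boxplus_p\Gamma_2$ | $\Gamma,x:T\mathbin{\&_p}S\vdash\mathsf{case}\,x\,[P,Q]$ |
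| choice | $\Gamma_1\vdash P$; $\Gamma_2\vdash Q$; $\Gamma\in\Gamma_1\boxplus_p\Gamma_2$ | $\Gamma\vdash P\boxplus_pQ$ |
| par | $\Gamma,x:T\vdash P$; $\Delta,x:\overline T\vdash Q$ | $\Gamma,\Delta,x:\langle⟦T⟧\rangle\vdash P\parallel Q$ |
| new | $\Gamma,x:\langle p\rangle\vdash P$ | $\Gamma\vdash(x)P$ |

Derivations may be infinite. A derivation has the shape of the unfolded syntax tree, and we identify their nodes. Two classes of derivations are of special interest.

- A derivation is *finitely presented* if it is obtained by unfolding finitely many definitions, each with one list of parameter types and one derivation of its body, using regular types and rational probabilities.
- A derivation is *basic* if it is the unfolding of a typing in the sense of [9]. There, each definition has one list of parameter types, session types are regular, and every subtree reaches a leaf with positive probability. Only topmost annotations are combined. Finally, message and parameter types must be *safe*, that is, not of the form $T\mathbin{\&_p}S$.

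Our first result says that a derivation predicts how often each of its nodes is visited. The error is one-sided and is at most the probability of divergence.

**Definition 4.1 (weight).** Every instance of choice or branch with probability $p$ gives the factor $p$ to its first premise and $1-p$ to its second. The *weight* $w(u)$ of a node $u$ is the product of these factors along the path from the root to $u$.

**Theorem 4.2 (fidelity).** For every node $u$ of a derivation of $x:\langle p\rangle\vdash P$,

$$w(u)+\tau(P)-1\;\le\;\Pr[u\in V]\;\le\;w(u).$$

The same bounds hold for the success of a session, although its endpoints may migrate between threads.

**Theorem 4.3 (success).** If $x:\langle p\rangle\vdash P$, then

$$\max(0,\;p+\tau(P)-1)\;\le\;\sigma(P)\;\le\;p.$$

Every triple $(p,\tau,\sigma)\in[0,1]^3$ satisfying these inequalities is attained by a basic derivation.

The two cases treated in [9] are $\tau=1$ and $p=1$.

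Next we consider which processes can be typed. A *plain* derivation uses the rules above with all annotations erased from types, so that combination becomes equality. It is *delegation-free* if all its message types are inert.

**Theorem 4.4 (completeness).** Every delegation-free plain derivation of $x:\langle\cdot\rangle\vdash P$ can be annotated to a derivation of $x:\langle p\rangle\vdash P$ for some $p$. If moreover $\tau(P)=1$, then $x:\langle p\rangle\vdash P$ holds if and only if $p=\sigma(P)$.

For recursive processes, the annotated derivation need not be finitely presented.

We now turn to the hypothesis $\tau(P)=1$. Given a finitely presented derivation, keep the process variables that are reachable from $P$ through invocations of positive weight. In each body, stop at the invocations and measure weights from the root of that body. Let $M_{AB}$ be the total weight of the invocations of $B$ in the body of $A$, and let $c_A$ be the total weight of all the nodes of that body. Define the row vector $m$ and the number $c_P$ from $P$ in the same way. We write $\rho(M)$ for the spectral radius of $M$, taken to be $0$ if $M$ is empty.

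**Theorem 4.5 (finite expected work).** For a finitely presented derivation of $x:\langle p\rangle\vdash P$, the expected work of $P$ is finite if and only if $\rho(M)<1$. This is decidable in time polynomial in the size of the presentation. When it holds,

$$\tau(P)=1,\qquad\sigma(P)=p,\qquad\mathbb E|V|=c_P+m(I-M)^{-1}c .$$

In both the auction and the work-sharing examples of [9], with their parameters $p$ and $q$, the radius is $(1-p)(1-q)$. Their termination therefore follows from their typing whenever $p+q>0$.

If threads reproduced independently, $M$ would be the mean matrix of a branching process, and the case $\rho(M)=1$ would be decidable too [5]. Sessions, however, correlate the threads they connect. In the next statement, $\lambda$ is the uniform measure on $\{0,1\}^{\mathbb N}$, and a set is *effectively open* if it is a computably enumerable union of cylinders.

**Theorem 4.6 (critical case).** From an effectively open set $\mathcal U$ one can compute a basic, finitely presented derivation of $x:\langle1\rangle\vdash P$, using only the probabilities $0$, $1/2$ and $1$, such that

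$$\rho(M)=1\qquad\text{and}\qquad\sigma(P)=\tau(P)=\lambda(\mathcal U).$$

Consequently, for finitely presented derivations of $x:\langle p\rangle\vdash P$:

1. the properties $\tau(P)=1$ and $\sigma(P)=p$ are $\Pi^0_2$-complete;
2. no algorithm separates $\sigma(P)=0$ from $\sigma(P)=1$;
3. for each rational $p$, the possible values of $\sigma(P)$ are exactly the lower semicomputable reals in $[0,p]$.

The hardness in items 1 and 2 holds already for basic derivations with $\rho(M)=1$.

We end with two examples. The first explains why we avoid subject reduction, and the second explains why Definition 3.2 stops at delegations.

**Example 4.7 (failure of subject reduction).** Let

```
R       =  z?(w).case y [inl z, inr z]
A(y,z) :=  (inl y ⊞_½ inr y) ∥ R
```

The invocation $A\langle y,z\rangle$ has a basic typing in $y:\langle0\rangle,\ z:{?\circ}.O_{1/2}$. In [9], parallel composition distributes over choice, so this invocation reduces to $(\mathsf{inl}\,y\parallel R)\boxplus_{1/2}(\mathsf{inr}\,y\parallel R)$. In the type of $z$, the choice after the input must have annotation $1$ in the first summand and $0$ in the second. The rules of [9] cannot combine these types. The reduct is therefore ill typed there, contrary to Theorem 4.3 of [9].

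**Example 4.8 (choices below a delegation).** Let

```
D  = done x ∥ done x          I = idle ∥ idle
Q  = inl y.z!y.inl z  ⊞_½  inr y.z!y.inr z
R  = z?(y).case z [inl y, inr y]
R' = z?(y).case z [inr y, inl y]
E  = case y [case y [D, I], case y [I, D]]
```

The process $E$ succeeds when it receives the same bit twice. Thus $(y)(E\parallel(z)(Q\parallel R))$ terminates with $\sigma=1$, and replacing $R$ by $R'$ gives $\sigma=0$. Yet $R$ and $R'$ are both typed by $z:{?O_{1/2}}.\overline{O_{1/2}}$.

The summands of $Q$ use $z$ at the types ${!O_{1/2}}.O_1$ and ${!O_{1/2}}.O_0$. Combining them into ${!O_{1/2}}.O_{1/2}$ would give both systems the type $x:\langle1/2\rangle$, which is unsound. Both systems have plain derivations, but no annotation makes the two types of $z$ similar. Hence Theorem 4.4 does not extend to delegation.

## 5 Related Work

**Probabilistic session types.** The calculus, the types and the shape of the rules come from [9], which also states the upper bound of Theorem 4.3 for the current state of a process. Das, Wang and Hoffmann [4] prove preservation, progress and probability consistency for a system with delegation, and observe that naively nested weighted sums of types are unsound. The beliefs of Appendix B are close in spirit to their nested-multiverse semantics. Fu, Das and Gaboardi [6] add symbolic probabilities.

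In the multiparty setting, Aman and Ciobanu [1] annotate types with probability intervals. Junge et al. [10] obtain lower bounds on deadlock freedom and liveness by model checking. Their merge operator plays the role of our combination, in a calculus with one session and no delegation.

**Termination and expected cost.** The potentials of [4] and the types of Dal Lago and Padovani [3] give sufficient conditions for termination properties of session processes. The sufficiency of $\rho(M)<1$ is a result of the same kind. Theorem 4.5 adds its necessity and the exact expected work. Dal Lago and Heijltjes [2] use types to compute the return distributions of terms that encode finite Markov chains.

For general probabilistic programs, almost-sure termination is $\Pi^0_2$-complete and finite expected running time is $\Sigma^0_2$-complete [11]. Theorems 4.5 and 4.6 show that a probabilistic session typing makes the second problem polynomial and leaves the first as hard as in general.

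**Techniques.** Besides the sequence form [12, 14], we borrow message passing on trees [13] for completeness, and crossing sequences [7] for hardness.

## 6 Concluding Remarks

The probability in a session type is always an upper bound on success, and it exceeds the true value by at most the probability of divergence. The typing also decides whether the expected work is finite, and in that case the bound is exact.

Two questions are left open. Theorem 4.5 takes a derivation as input, and we have not studied the inference of finitely presented derivations. The construction for Theorem 4.6 uses delegation and recursion through message types, and we do not determine the complexity of almost-sure termination without them.

## References

1. B. Aman, G. Ciobanu. Probabilities in session types. arXiv:1909.01748, 2019.
2. U. Dal Lago, W. Heijltjes. Probabilistic simple types for almost-sure termination. arXiv:2611.23003, 2026.
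3. U. Dal Lago, L. Padovani. On the almost-sure termination of binary sessions. PPDP 2024.
4. A. Das, D. Wang, J. Hoffmann. Probabilistic resource-aware session types. POPL 2023. arXiv:2011.09037.
5. K. Etessami, M. Yannakakis. Recursive Markov chains, stochastic grammars, and monotone systems of nonlinear equations. J. ACM 56(1), 2009.
6. Q. Fu, A. Das, M. Gaboardi. Probabilistic refinement session types. PLDI 2025.
7. F. C. Hennie. One-tape, off-line Turing machine computations. Information and Control 8, 1965.
8. K. Honda. Types for dyadic interaction. CONCUR 1993.
9. O. Inverso, H. Melgratti, L. Padovani, C. Trubiani, E. Tuosto. Probabilistic analysis of binary sessions. CONCUR 2020. Numbering follows arXiv:2007.11832.
10. A. Junge, L. S. Lee, J. Paulus, N. Yoshida, D. Parker. Model checking probabilistic multiparty session types. arXiv:2611.14795, 2026.
11. B. L. Kaminski, J.-P. Katoen. On the hardness of almost-sure termination. MFCS 2015.
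12. H. W. Kuhn. Extensive games and the problem of information. Contributions to the Theory of Games II, 1953.
13. J. Pearl. Probabilistic Reasoning in Intelligent Systems. Morgan Kaufmann, 1988.
14. B. von Stengel. Efficient computation of behavior strategies. Games and Economic Behavior 14, 1996.

## A Supplement to Section 2

Fix a derivation of $\Gamma\vdash P$ in which $\Gamma$ has at most one live endpoint, called $e$. Each thread carries the context of its node, with names instantiated. Threads are never retyped, so the two endpoints of a session may cease to have dual types. We say that $T$ and $S$ *match* if $T\sim U$ and $S\sim\overline U$ for some $U$. Matching types have complementary constructors, equal message types and matching continuations.

**Lemma A.1.** In every reachable configuration:

1. each name occurs in at most two contexts, and at most once in each;
2. a name that occurs twice has matching session types, and every live name other than $e$ occurs twice;
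3. the multigraph whose vertices are the threads and whose edges are the shared names is a forest.

*Proof.* By induction on the execution. An invocation only drops names of type $\circ$, and a restriction adds a fresh name. A parallel composition splits a vertex into two, joined by an edge with dual types. A choice replaces types by similar ones, and so does a branch on the names other than its subject. A communication replaces matching types by their continuations.

A transmitted name keeps its type. The receiver does not hold it already, since there are no parallel edges. If the name is an edge, one of its ends slides along an adjacent edge, which preserves forests. ∎

**Lemma A.2.** Fix the coins.

1. Any two executions can be extended to a common configuration. This remains true if the threads at a given depth of the syntax tree are forbidden to move.
2. If $\Gamma$ has no live endpoint, then $P$ terminates if and only if $V$ is finite. In that case a terminating execution visits all of $V$.

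*Proof.* By Lemma A.1, a prefixed thread has at most one partner. Distinct enabled steps therefore involve disjoint threads and commute, which gives item 1.

The nodes visited by an execution are its final threads and their ancestors. By item 1, a terminating execution thus visits all of $V$.

Conversely, if $V$ is finite, some execution reaches a configuration with no enabled step. Suppose that this configuration has a prefixed thread. The thread holding the peer endpoint is not idle or done, since that endpoint is live. So it is prefixed too, on a different name. Iterating gives an infinite non-backtracking walk in a finite forest, which is impossible. ∎

In [9], the judgment $Q\uparrow^x_q$ weighs unguarded occurrences of $\mathsf{done}\,x$ by the enclosing choices. A process terminates with probability $q$ if it has reducts $Q_n\boxplus_{q_n}R_n$ with $Q_n$ terminated and $q_n\to q$.

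**Proposition A.3.** Let $x:\langle p\rangle\vdash P$. Then $\sigma(P)$ is the supremum of the $q$ such that $Q\uparrow^x_q$ for some $Q$ obtained from $P$ by the reductions and structural rules of [9]. If $P$ terminates with probability $q$ in the sense of [9], then $q\le\tau(P)$.

*Proof.* Associate with a term the distribution of configurations obtained by resolving its unguarded choices, compositions and restrictions. Each structural axiom preserves this distribution up to renaming. Structural rewriting under a prefix replaces a continuation by one with the same distribution, again up to such rewriting, and so does not affect the probabilities of success and termination. A reduction performs a step on part of the probability mass.

By Lemma A.2(1), the probabilities of eventual success and termination are averaged by a coin toss and unchanged by other steps. They are therefore the same for $Q$ as for $P$. This bounds $q$ in both statements.

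Conversely, the structural rules move all unguarded choices and restrictions outside parallel compositions. They also make any two parallel threads that share a name adjacent, because the shared name meets the side condition of associativity. We can thus replay, separately in each summand, all steps of threads of depth less than $n$. For the resulting term, $\uparrow^x$ derives the probability that $\mathsf{done}\,x$ is present, and this tends to $\sigma(P)$ as $n\to\infty$. ∎

## B Proof of Theorems 4.2 and 4.3

We observe one endpoint and run only the threads on which it is waiting. The invariant is that each thread's input annotations bound the average behavior of the threads farther from the observer. Nothing is required in the opposite direction.

Fix a derivation and a number $n$. Threads of depth $n$ are *frozen* and cannot move. The *size* of a thread is the number of nodes of depth at most $n$ in its subtree, so every step decreases the total size. Names that are not live never enable a communication, and we disregard their identity.

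An *$e$-configuration* is a set of threads forming a tree under their live sessions, with matching types on each edge, in which $e$ is the only live endpoint without a peer. The thread holding $e$ is its *head*. The head is *ready* if it is not frozen and is prefixed on $e$. Behind every other live endpoint $z$ of the head lies a $z$-configuration.

**Definition B.1 (evaluation).** The evaluation of an $e$-configuration fails if the head is frozen, and returns the configuration if the head is ready. Otherwise it performs one of the following rounds and starts again.

- If the head is not prefixed, perform its step.
- If the head is prefixed on $z\ne e$, evaluate the $z$-configuration behind it. Fail if that evaluation fails, and otherwise perform the communication on $z$.

Threads that are no longer connected to $e$ by live sessions are discarded.

Evaluation stops, by induction on size. Tossing coins as needed and dropping the mass of failures, we obtain a linear map $\mathrm{ev}$ on finite measures over $e$-configurations.

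**Definition B.2 (belief).** Beliefs are defined inductively. A *belief $N$ on $e$ of type $S$* consists of a head thread that holds the live endpoint $e:S$ and, for each other live endpoint $z:T$ of the head, a finite, possibly empty family $(a_j,N_j)_j$. Here $a_j>0$, each $N_j$ is a belief on $z$ whose type $S_j$ matches $T$, and

$$\sum_ja_j\,\mathrm{out}_{S_j}\;\le\;\mathrm{in}_T\quad\text{at every position.}\tag{B.1}$$

The measure $\mu(N)$ on $e$-configurations is the product, over these endpoints $z$, of the measures $\sum_ja_j\,\mu(N_j)$, with the head added. The size $|N|$ is the size of the head plus, for each nonempty family, the largest size of a member. A belief is ready if its head is.

At the empty position, (B.1) gives $\sum_ja_j\le1$. Hence all these measures have mass at most $1$.

**Lemma B.3.** For every belief $N$ on $e$ of type $S$ there is a finite family $(b_i,N_i)$ of ready beliefs on $e$, with $b_i>0$, types $S_i\sim S$ and sizes $|N_i|\le|N|$, such that

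$$\mathrm{ev}\,\mu(N)=\sum_ib_i\,\mu(N_i)\qquad\text{and}\qquad\sum_ib_i\,\mathrm{out}_{S_i}\le\mathrm{out}_S .$$

*Proof.* By induction on $|N|$. If the head is frozen, take the empty family. If it is ready, take $(1,N)$.

Otherwise we show that one round turns $\mu(N)$ into a finite sum $\sum_kd_k\,\mu(L_k)$, where the $L_k$ are beliefs on $e$ smaller than $N$, with types $R_k\sim S$ such that $\sum_kd_k\,\mathrm{out}_{R_k}\le\mathrm{out}_S$. The induction hypothesis for the $L_k$ then concludes the proof. Terms with coefficient zero are omitted.

Two remarks apply to all cases. First, when a choice or a branch replaces the type of an endpoint by a similar one, its family remains valid, because matching and the function $\mathrm{in}$ are preserved. Second, when a session is or becomes inert, we delete its family and multiply the coefficient by the mass of the deleted measure. This factor is at most $1$, so the required inequality is preserved.

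**Invocation or restriction.** Advance the head and keep its families, with coefficient $1$.

**Choice.** Take the two premises with the same families and coefficients $p$ and $1-p$. The inequality is the equation in Definition 3.2.

**Parallel composition.** Let the two components share $y$, and let the component holding $e$ use $y$ at type $T$. The other component, with the families of its endpoints, is a belief $H$ on $y$ of type $\overline T$. Since $\mathrm{out}_{\overline T}=\mathrm{in}_T$, the family $(1,H)$ is valid for $y$. Take coefficient $1$.

In the remaining cases the head is prefixed on some $z\ne e$ of type $T$. The members of the family of $z$ are smaller than $N$. By the induction hypothesis, evaluating behind $z$ replaces this family by a family $(a_j,N_j)$ of ready beliefs. Their types $S_j$ match $T$ and satisfy (B.1), and the largest size has not increased. Primes denote continuations after the communication.

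**The head selects.** Advance the head and move each $N_j$ to the selected branch. The first constructor contributes no factor to $\mathrm{in}_T$ or to $\mathrm{out}_{S_j}$. So (B.1) restricts to the continuations, and we take coefficient $1$.

**The head branches.** Let $T=T_1\mathbin{\&_q}T_2$, $q_1=q$ and $q_2=1-q$. Let $J_k$ be the set of those $j$ for which $N_j$ selects side $k$. By rules left and right, $S_j$ gives factor $1$ to the selected side and $0$ to the other. At the positions on side $k$, (B.1) therefore reads

$$\sum_{j\in J_k}a_j\,\mathrm{out}_{S'_j}\le q_k\,\mathrm{in}_{T_k}.$$

If $q_k=0$, then $J_k$ is empty. Otherwise let $L_k$ be the $k$-th premise of the head, with the family $(a_j/q_k,N'_j)_{j\in J_k}$ on $z$ and the other families unchanged, and let $d_k=q_k$. Rule branch gives $q_1\mathrm{out}_{R_1}+q_2\mathrm{out}_{R_2}=\mathrm{out}_S$.

**A name that is not live is exchanged.** Advance the head and every $N_j$. Inequality (B.1) passes to the continuations, and we take coefficient $1$.

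**The head sends a live endpoint $y\ne e$.** Proceed as in the previous case, and move the family of $y$ from the head to each $N'_j$. It remains valid because $y$ keeps its type. The resulting measure is the right one because products distribute over sums.

**The head receives a live endpoint $y$.** For each $j$, choose $U$ with $T\sim U$ and $S_j\sim\overline U$. The type $S_j$ begins with a delegation, so $S_j=\overline U$. Hence $\mathrm{out}_{S'_j}=\mathrm{in}_{T'}$ holds for each $j$ separately.

Let $L_j$ consist of the advanced head with the following families: on $y$, the family that $N_j$ had for $y$; on $z$, the family $(1,N'_j)$, where $N'_j$ no longer holds $y$; elsewhere, the old families. Take $d_j=a_j$. Each $L_j$ has type $S$, and $\sum_ja_j\le1$.

**The head sends $e$.** Now $T$ begins with a delegation, so $S_j\sim\overline T$ and $\mathrm{in}_{S'_j}=\mathrm{out}_{T'}$ for each $j$. The advanced sender, with its families other than that of $z$, is a belief $H$ on $z$ of type $T'$.

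Let $L_j$ consist of the advanced head of $N_j$, which now holds $e:S$, with its old families and the family $(1,H)$ on $z$. The last family is valid by the equation just obtained. Take $d_j=a_j$ and conclude as in the previous case.

In every case the head is replaced by threads of smaller total size, and each old family contributes at most once to the size of a new belief. So the new beliefs are smaller than $N$. ∎

**Lemma B.4 (observation).** Let $\Gamma,e:O_q\vdash P$, where $\Gamma$ has no live endpoint. The probability that some execution reaches a thread $\mathsf{inl}\,e.Q$ is at most $q$. For $\mathsf{inr}\,e.Q$ it is at most $1-q$.

*Proof.* The two claims are symmetric. Fix $n$ and evaluate $\{P\}$ with the coins tossed in advance. No coin is used twice, so the result has law $\mathrm{ev}\,\mu(N)$, where the belief $N$ consists of $P$ alone. In the family given by Lemma B.3, the beliefs whose head selects "left" have type $O_1$. The inequality of that lemma, at the left child of the root, bounds the sum of their coefficients by $q$.

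Now fix coins for which some execution reaches $\mathsf{inl}\,e.Q$ while visiting only nodes of depth less than $n$. That thread never moves, since $e$ has no peer. By Lemma A.2(1), the execution performed by the evaluation extends to a configuration containing it, without moving frozen threads.

Suppose that the evaluation fails. It then stops with a chain of threads leading from the holder of $e$ to a frozen thread, in which every thread but the last is prefixed on its session with the next. None of these threads can move again. The holder of $e$ is frozen or prefixed on another name, which is a contradiction. The evaluation cannot return a head $\mathsf{inr}\,e.Q'$ either, since that thread never moves. So it returns a head that selects "left", an event of probability at most $q$. Let $n\to\infty$. ∎

Below, $\Omega$ denotes an invocation of a definition $\Omega(\vec y):=\Omega\langle\vec y\rangle$. With suitable parameters, it is typable in any context.

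**Proof of Theorem 4.2.** Consider the instances of choice and branch on the path from the root to $u$, and let $v_1,\dots,v_k$ be their premises off the path. Then $\sum_iw(v_i)=1-w(u)$.

Take a fresh name $e$. Replace the process at $u$ by $\mathsf{inl}\,e.\Omega$, typed with $e:O_1$, and the process at each $v_i$ by $\mathsf{inr}\,e.\Omega$, typed with $e:O_0$. At every node of the path add $e:O_q$, where $q$ is the product of the factors between that node and $u$. Invocations on the path get new process variables, with $e$ as an extra parameter.

The result is a derivation in the context $x:\langle p\rangle,\ e:O_{w(u)}$. An execution of $P$ that stops on reaching $u$ visits no $v_i$, so it is also an execution of the modified process. Lemma B.4 gives $\Pr[u\in V]\le w(u)$.

In a terminating execution, every visited node other than a leaf performs its step. Such an execution therefore visits $u$ or some $v_i$. Applying the upper bound to the $v_i$ gives $\tau(P)\le\Pr[u\in V]+1-w(u)$. ∎

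**Proof of Theorem 4.3.** We place in every session a monitor that forwards messages and reports the outcome. Let $t^*$ be $t$ with each $\langle q\rangle$, at any depth, replaced by $O_q$. This translation commutes with duality and preserves inertness, similarity and combinations. Define processes $\mathit{Mon}_T$ with parameters $y,y_1,y_2$, which we leave implicit:

```
Mon_•          :=  inl y.Ω
Mon_∘          :=  inr y.Ω
Mon_{!t.T}     :=  y1?(z).y2!z.Mon_T
Mon_{?t.T}     :=  y2?(z).y1!z.Mon_T
Mon_{T ⊕_q S}  :=  case y1 [inl y2.Mon_T, inr y2.Mon_S]
Mon_{T &_q S}  :=  case y2 [inl y1.Mon_T, inr y1.Mon_S]
```

The equations following Definition 3.1 give $y:O_{⟦T⟧},\ y_1:\overline{T^*},\ y_2:T^*\vdash\mathit{Mon}_T$.

Translate the derivation of $P$ node by node, with a separate process variable for each invocation. Only two constructs change. A restriction $(y)Q$ becomes $(y)(Q^*\parallel\mathsf{case}\,y\,[\mathsf{idle},\mathsf{idle}])$. A composition $Q\parallel R$ in which $Q$ uses the shared name $y$ at type $T$ becomes

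$$(y_1)\big(Q^*\{y_1/y\}\parallel(y_2)(\mathit{Mon}_T\parallel R^*\{y_2/y\})\big).$$

We obtain $x:O_p\vdash P^*$. Under the same coins, $P^*$ simulates every execution of $P$, replacing each communication by two communications with the relevant monitor. The monitor tracks the position reached by its session.

If $P$ succeeds, then $x$ has been split by rule par and has reached $\bullet$, so its monitor reaches $\mathsf{inl}\,x.\Omega$. Suppose instead that $P$ terminates without succeeding. Only names of type $\circ$ can be dropped, and the contexts of terminated threads contain only such names and those flagged by done. So $x$ has been split and has reached $\circ$, and its monitor reaches $\mathsf{inr}\,x.\Omega$. Lemma B.4 gives

$$\sigma(P)\le p,\qquad\tau(P)-\sigma(P)\le\Pr[P\text{ terminates without succeeding}]\le1-p .$$

For optimality, take a triple satisfying the inequalities. Let $b=\min(\tau,1-p)$ and $a=\tau-b$, so that $0\le a\le\sigma$. Use nested choices to select among the following processes, where $D$ and $I$ are as in Example 4.8 and each $\Omega$ is a separate definition.

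| Process | Type of $x$ | Succeeds | Terminates | Probability |
|---|---|---|---|---|
| $D$ | $\langle1\rangle$ | yes | yes | $a$ |
| $(y)(D\parallel\Omega\langle y\rangle)$ | $\langle1\rangle$ | yes | no | $\sigma-a$ |
| $\Omega\langle x\rangle$ | $\langle1\rangle$ | no | no | $p-\sigma$ |
| $I$ | $\langle0\rangle$ | no | yes | $b$ |
| $\Omega\langle x\rangle$ | $\langle0\rangle$ | no | no | $1-p-b$ |

The derivation is basic and realizes $(p,\tau,\sigma)$. ∎

## C Proof of Theorem 4.4

We first annotate the session types and ignore the types $\langle\cdot\rangle$. Cut the plain derivation at depth $n$, imposing no condition at the new leaves. We prove the following claim by induction from the leaves.

*Claim.* Let $\iota$ assign annotations to all the $\&$ nodes in the context of a node $u$. Then $\iota$ extends to a valid annotation of the subderivation at $u$. The extension can be chosen so that the $\oplus$ annotations of each name $y$ at $u$ do not depend on the part of $\iota$ that concerns $y$.

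**Leaves, inputs, outputs, invocations, restrictions and selections.** At a leaf, give every $\oplus$ node the annotation $0$. In the other cases inherit the annotations of the premise. Messages are inert and carry none. A selection gets the annotation prescribed by its rule, and the $\oplus$ nodes of its unselected side get $0$.

**Choice and branch.** Apply the claim to both premises, with the annotations induced by $\iota$. There are no delegations, so the two types of each name to be combined are similar. Combine them as in Proposition 3.3. For a name $z$, this construction uses only the $\oplus$ annotations of $z$ and the weight of the combination, and neither depends on the part of $\iota$ that concerns $z$. The subject of a branch inherits its $\oplus$ annotations from the two premises.

**Parallel composition.** Let the premises have contexts $\Gamma,y$ and $\Delta,y$. By induction, the $\oplus$ annotations of $y$ in the first premise depend only on $\iota|_\Gamma$, and those in the second depend only on $\iota|_\Delta$. Use each set as the $\&$ annotations of $y$ in the other premise. The two types of $y$ are then dual. For $z$ in $\Gamma$, the $\oplus$ annotations depend only on $\iota|_{\Gamma\setminus z}$ and, through $y$, on $\iota|_\Delta$. The case of $\Delta$ is symmetric. This proves the claim.

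The full derivation has countably many annotations, each in $[0,1]$. The rules impose polynomial equations on them, each involving finitely many annotations. Every equation is satisfied by the solution for depth $n$ when $n$ is large enough. The limit of a pointwise convergent subsequence therefore satisfies all of them.

It remains to annotate each $y:\langle\cdot\rangle$ at each node $u$. Take $\sum_vw_u(v)⟦T_v⟧$, where $v$ ranges over the instances of par in the subderivation at $u$ that split $y$, the type $T_v$ is the one used there, and $w_u(v)$ is the weight of $v$ measured from $u$. The name $y$ is never sent, and it goes to just one premise of any other instance of par. Hence $\sum_vw_u(v)\le1$, and the annotation lies in $[0,1]$. Splitting the sum according to the premises of $u$ gives the equation required by the rule at $u$.

The last sentence of the theorem follows from Theorem 4.3. ∎

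## D Proof of Theorem 4.5

Grouping the nodes by the number of invocations that precede them gives

$$\sum_uw(u)=c_P+\sum_{k\ge0}mM^kc .$$

Every entry of $c$ is at least $1$, and for each retained variable $A$ some $(mM^j)_A$ is positive. So this sum is finite exactly when $\sum_kM^k$ converges, that is, when $\rho(M)<1$.

If $\rho(M)<1$, Theorem 4.2 gives $\mathbb E|V|\le\sum_uw(u)<\infty$. Conversely, suppose that $\mathbb E|V|<\infty$. Then $\tau(P)=1$ by Lemma A.2(2), and Theorem 4.2 gives $\Pr[u\in V]=w(u)$ for every $u$. Thus $\sum_uw(u)=\mathbb E|V|$ is finite and $\rho(M)<1$. The formula for the expected work follows, and Theorem 4.3 gives $\sigma(P)=p$.

Finally, $\rho(M)<1$ holds if and only if $I-M$ has a nonnegative inverse. One direction is the geometric series. For the other, the partial sums

$$\sum_{k<n}M^k=(I-M)^{-1}(I-M^n)$$

are bounded by $(I-M)^{-1}$. The entries of $M$ have polynomial bit size, so Gaussian elimination decides the condition in polynomial time. ∎

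## E Proof of Theorem 4.6

We build a process that works in rounds. Each round prepares two successors and runs a random test. If the test rejects, exactly one successor starts. If it accepts, both start or neither does. In either case each successor starts with probability $1/2$, so the types do not depend on the test.

**Definition E.1 (verifier and test).** A *verifier* is a deterministic finite automaton over $\{0,1\}^2$, with transition function $\delta$ and three start states $q_\#,q_0,q_1$. Each state has an output among *pass*, *accept* and *reject*.

A *test* of a string $c=a_0\cdots a_n\in\#\{0,1\}^*$ draws a length $\ell\ge0$ with probability $2^{-\ell-1}$, and then independent uniform words $w_0,\dots,w_{n+1}\in\{0,1\}^\ell$. Cell $i$ runs the automaton from $q_{a_i}$ on the pair $(w_i,w_{i+1})$. The verdict is the first output other than pass, or reject if there is none. We write $\alpha(c)$ for the probability of acceptance.

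Appending a letter to $c$ cannot undo an acceptance, so it cannot decrease $\alpha(c)$.

**Lemma E.2.** From $\mathcal U$ one can compute a verifier such that $\beta\in\mathcal U$ if and only if $\alpha(\#\beta_1\cdots\beta_n)>0$ for some $n$.

*Proof.* Construct a deterministic one-tape Turing machine that, started at the left end of the tape $\#\beta_1\beta_2\cdots$, halts exactly when $\beta\in\mathcal U$. It enumerates the cylinders of $\mathcal U$ on a second track and compares them with $\beta$. We arrange that it never leaves the tape and that it halts only on the rightmost cell it has visited.

The word between two adjacent cells encodes one fixed-length block per time step. A block records either that the head does not cross that boundary, or the direction and the state with which it crosses. The automaton of a cell stores the symbol of that cell and, when the head is there, the state of the machine. It reads the two adjacent words block by block. It takes incoming crossings as given, and checks that the outgoing crossings are exactly those prescribed by the machine. The cell $\#$ starts with the head and ignores $w_0$.

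The output is reject if the words are malformed or inconsistent. Otherwise it is accept if the machine has halted on this cell and the right word records no crossing, and pass in all other cases.

The records of a halting computation yield acceptance. Conversely, suppose that cells $0,\dots,i-1$ pass and cell $i$ accepts. Every crossing between these cells is checked by the cell that it leaves, and nothing crosses the right boundary of cell $i$. By induction on time, the records describe the actual computation, which therefore halts. ∎

**Types.** From now on, $\oplus$ and $\boxplus$ without a subscript have probability $1/2$. Let

$$K=\circ\oplus({?\circ}.\circ),\qquad W={!\circ}.\big(({!K}.{!K}.{?\circ}.\circ)\oplus(W\oplus W)\big),\qquad G={?L}.{?L}.W,\qquad L=\circ\oplus G .$$

An endpoint of type $K$ either cancels a successor, or starts it and awaits an acknowledgment. One of type $W$ sends a random word and two endpoints of type $K$, and awaits an acknowledgment. One of type $L$ either erases a list, or obtains two copies of it and starts a test. These types are regular, and every subtree reaches a leaf with positive probability.

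**Processes.** We write `l![y ▷ Q].R` for `(y)(Q ∥ l!y.R)`. We also write `l!().R` for `l![y ▷ idle].R` and `l?().R` for `l?(y).R`, with `y` fresh and of type $\circ$. The following are abbreviations, where $a\in\{\#,0,1\}$, $b$ is a bit and $q$ is a state of the verifier.

```
cell_a(l,m) = case l [inl m, inr m.Cell_a⟨l,m⟩]
nil(l)      = case l [idle, Nil⟨l⟩]
new(l)      = (m)((cell_0(l,m) ⊞ cell_1(l,m)) ∥ nil(m))
sub(k,l)    = case k [inl l, inr l.Ctl⟨l,k⟩]
sink(k)     = case k [idle, k!()]

same = inl k1.inl k2.l!()        ⊞  inr k1.inr k2.k1?().k2?().l!()
diff = inl k1.inr k2.k2?().l!()  ⊞  inr k1.inl k2.k1?().l!()

emit_{q,b} = inl m.Chk_{δ(q,b,0)}⟨l,m⟩  ⊞  inr m.Chk_{δ(q,b,1)}⟨l,m⟩

fin_q = m!k1.m!k2.m?().l!()                          if q outputs pass
fin_q = m![d ▷ sink(d)].m![d ▷ sink(d)].m?().same    if q outputs accept
fin_q = m![d ▷ sink(d)].m![d ▷ sink(d)].m?().diff    if q outputs reject
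```

The definitions and the main process are:

```
Cell_a(l,m) := m?(m1).m?(m2).
               l![y ▷ cell_a(y,m1)].l![y ▷ cell_a(y,m2)].Chk_{q_a}⟨l,m⟩

Nil(l)      := l![y ▷ new(y)].l![y ▷ new(y)].End⟨l⟩

Chk_q(l,m)  := l?().m!().case l [inl m.l?(k1).l?(k2).fin_q,
                                 inr m.case l [emit_{q,0}, emit_{q,1}]]

End(l)      := l?().case l [l?(k1).l?(k2).diff, case l [End⟨l⟩, End⟨l⟩]]

Ctl(l,k)    := l?(l1).l?(l2).
               (k1)(sub(k1,l1) ∥ (k2)(sub(k2,l2) ∥ Gen⟨l,k,k1,k2⟩))

Gen(l,k,k1,k2) := l!().( inl l.l!k1.l!k2.l?().k!()
                  ⊞ inr l.(inl l.Gen⟨l,k,k1,k2⟩ ⊞ inr l.Gen⟨l,k,k1,k2⟩) )

P = (k)( k?().(done x ∥ done x)
       ∥ (l)(Ctl⟨l,k⟩ ∥ (m)(Cell_#⟨l,m⟩ ∥ Nil⟨m⟩)) )
```

**Lemma E.3.** The judgment $x:\langle1\rangle\vdash P$ has a basic, finitely presented derivation with $\rho(M)=1$.

*Proof.* Assign the following parameter types.

| Definition | Parameter types |
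|---|---|
| $\mathit{Cell}_a$ | $\overline G,\ G$ |
| $\mathit{Nil}$ | $\overline G$ |
| $\mathit{Chk}_q$ | $\overline W,\ W$ |
| $\mathit{End}$ | $\overline W$ |
| $\mathit{Ctl}$ | $G,\ {!\circ}.\circ$ |
| $\mathit{Gen}$ | $W,\ {!\circ}.\circ,\ K,\ K$ |

These types are safe, and so are the message types $\circ$, $K$ and $L$. Up to names of type $\circ$, the abbreviations are typed in the following contexts.

| Abbreviation | Context |
|---|---|
| cell | $l:\overline L,\ m:L$ |
| nil, new | $l:\overline L$ |
| sub | $k:\overline K,\ l:L$ |
| sink | $k:\overline K$ |
| same, diff | $l:{!\circ}.\circ,\ k_1:K,\ k_2:K$ |
| emit | $l:\overline W,\ m:W\oplus W$ |
| fin | $l:{!\circ}.\circ,\ m:{!K}.{!K}.{?\circ}.\circ,\ k_1:K,\ k_2:K$ |

Every choice and branch has probability $1/2$. Each name combined there either has the same type in both premises, or has topmost annotation $1$ in one and $0$ in the other, with equal continuations. All combinations are thus basic. The remaining rule instances follow the syntax.

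The matrix $M$ is block triangular. Each of Ctl, $\mathit{Cell}_a$ and Nil forms a diagonal block with entry $1$, since it invokes itself twice with weight $1/2$. Each of Gen and End forms a block with entry $1/2$. The variables $\mathit{Chk}_q$ form a block whose rows sum to $1/2$. Hence $\rho(M)=1$. ∎

**Lemma E.4.** $\sigma(P)=\tau(P)=\lambda(\mathcal U)$.

*Proof.* A *round on* $c=a_0\cdots a_n$ consists of a thread Ctl connected to a chain $\mathit{Cell}_{a_0},\dots,\mathit{Cell}_{a_n},\mathit{Nil}$. The process $P$ starts a round on $\#$. By Lemma A.2 we may schedule each round as follows.

1. Nil creates two lists, each containing one fresh random bit, and every cell prefixes its letter to both. Ctl receives the resulting lists $cb_1$ and $cb_2$. It gives them to two threads sub, which wait on $k_1$ and $k_2$.
2. Gen emits a random word, which is almost surely finite. Each checker reads a word and emits an independent uniform word of the same length. This is a test of $c$.
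3. The endpoints $k_1,k_2$ travel to the first checker that does not pass, or to End if all pass. A deciding checker hands two sinks to the rest of the chain. That part acknowledges and terminates without starting any round, by induction on its length. The holder of $k_1,k_2$ runs `same` if the verdict is accept, and `diff` otherwise.
4. A thread sub that receives "left" erases its list and terminates. One that receives "right" starts a round on its list.
5. Once all the rounds just started have acknowledged, an acknowledgment travels back along the chain. Gen then acknowledges on $k$, and the round has terminated.

The rounds form a finitely branching tree, and a round acknowledges exactly when its subtree is finite. So, almost surely, success and termination both coincide with the finiteness of this tree.

Until some test accepts, the tree is a single path. Its strings are $\#,\ \#\beta_1,\ \#\beta_1\beta_2,\dots$ for a uniform sequence $\beta$, because the fresh bits are independent of the tests and of the coins in `diff`. Given $\beta$, the tests are independent. If $\beta\notin\mathcal U$, none accepts and the path is infinite. If $\beta\in\mathcal U$, their acceptance probabilities are nondecreasing and eventually positive by Lemma E.2, so almost surely one accepts. Thus some test accepts with probability $\lambda(\mathcal U)$.

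Suppose that the first acceptance occurs on $c$, so that $\alpha(c)>0$. Every later round works on an extension of $c$ and accepts with probability at least $\alpha(c)$. Perform items 1–4 for these rounds one at a time. The number of rounds still to be processed is unchanged by a rejection. After an acceptance it changes by $+1$ or $-1$ with equal probability. It is therefore a nonnegative integer martingale, and is almost surely eventually constant. While it is positive, it changes with conditional probability at least $\alpha(c)$. So its limit is $0$, and the tree is almost surely finite. ∎

**Proof of Theorem 4.6.** Lemmas E.3 and E.4 give the first statement.

For a finitely presented derivation, enumerating executions shows that $\sigma(P)$ and $\tau(P)$ are uniformly lower semicomputable. Since $\sigma(P)\le p$, the properties $\tau(P)=1$ and $\sigma(P)=p$ are both $\Pi^0_2$. For hardness, given a Turing machine, let $\mathcal U$ be the union of the cylinders $1^n0$ over the inputs $n$ on which it halts. Then $\lambda(\mathcal U)=1$ if and only if the machine is total, which is a $\Pi^0_2$-complete property. This proves item 1.

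For item 2, let $\mathcal U$ be the whole space if a given machine halts on the empty input, and empty otherwise.

For item 3, the values of $\sigma(P)$ are lower semicomputable and at most $p$. Conversely, every lower semicomputable $r\in[0,1]$ is the measure of the effectively open set $\{\beta:0.\beta<r\}$. If $P$ is the corresponding process, then $P\boxplus_p(\mathsf{idle}\parallel\mathsf{idle})$ is typed by $x:\langle p\rangle$ and succeeds with probability $pr$. ∎
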